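\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}

\title{Hypercubes are the largest graphs of given distance rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite metric space whose distance matrix has rank $k$ has at most $2^{k-1}$ points,
with equality only for weighted hypercubes, and that it has at most $3^{m}$ points if this matrix
has $m$ negative eigenvalues, whatever its rank.
\end{abstract}

\maketitle

\section{Introduction}
Our notation is collected in Section \ref{sec2}. The \emph{distance rank} of a connected graph, or of a
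finite metric space, is the rank of its distance matrix. In this paper, we determine the largest order
of a connected graph with distance rank $k$. It is $2^{k-1}$, and the hypercube $Q_{k-1}$ is the only
extremal graph, see Theorem \ref{main-thm}. The same bound holds for all finite metric spaces. We also
give an exponential bound that depends only on the number of negative distance eigenvalues, see
Theorem \ref{inertia-thm}.\\

For the adjacency matrix, Kotlov \& Lov\'asz \cite{KL96} showed that a graph of rank $k$ in which no two
vertices have the same neighborhood has $O(2^{k/2})$ vertices. The problem for the distance matrix was
studied by Dratman et al. \cite{DGMP22}. They used Ramsey's theorem to prove that only finitely many
connected graphs have distance rank $k$, and they listed these graphs for $k\leq3$. Their bound on the
order is $2^{\Theta(k^{2})}$, which left open both the largest order and the growth of the number $N(k)$
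of such graphs. Besides finding the former, we show that $\log_{2}\log_{2}N(k)=k+O(\log k)$.
Koolen et al. \cite{KHI16} proved that a graph with the distance spectrum of a hypercube is that
hypercube. By Theorem \ref{main-thm}, the order and the multiplicity of the eigenvalue $0$ already suffice.\\

The closest earlier work is that of Gomi \cite{G26}, who raised the problem of classifying the excess
inertias of finite metric spaces and solved it for at most nine points. He showed, by the method of
Danzer \& Gr\"unbaum \cite{DG62}, that a metric space with excess signature $(p,q)$ has at most
$2^{p+q}$ points. For distance rank $k$ this gives the bound $2^{k}$. It gives $2^{k-1}$ when the
all-ones vector lies in the column space of the distance matrix, but that condition fails for some graph
of every order $n\geq7$, see Dudarov et al. \cite{D23}. What is new in our rank theorem is the sharp bound
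without this condition, together with the case of equality.\\

A bound in terms of $p+q$ says nothing when the distance matrix is nonsingular.
Theorem \ref{inertia-thm} replaces $2^{p+q}$ by $3^{p}$, which is independent of $q$. This also bears on
a question of Graham \& Lov\'asz \cite{GL78}, who asked whether a graph can have more positive than negative
distance eigenvalues. Azarija \cite{A14} showed that it can. We find that the first number is at most
exponential in the second, and for metric spaces exponential growth does occur. Here we determine only the
order of growth: the best base lies between $2$ and $3$, and we do not know its value.\\

Section \ref{sec2} contains the definitions and the known results that we use. Section \ref{sec3} deals
with the inertia. In Section \ref{sec4}, we turn a metric space into a packing of convex bodies and study
one hyperplane section of this packing; Prop. \ref{prop-bound} is the key step. The main result and the
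estimate for $N(k)$ are proved in Section \ref{sec5}, and Section \ref{sec6} lists some questions that remain.

\section{Preliminaries}\label{sec2}
Graphs are finite and simple. Metric spaces are finite and have at least two points, and a connected graph
is regarded as a metric space with its path metric. Let $(X,d)$ be a metric space with $n$ points. Its
\emph{distance matrix} is $\D=(d(x,y))_{x,y\in X}$. We write $n_{+}$ and $n_{-}$ for the numbers of positive
and negative eigenvalues of $\D$, counted with multiplicity, so that the distance rank is $n_{+}+n_{-}$.
We regard the vectors of $\R^{X}$ as functions on $X$. The unit vector at $x$ is $\e_{x}$, and
$$r_{x}=\D\e_{x}=d(x,\cdot)$$
is the column of $\D$ indexed by $x$.\\

The \emph{excess form} of $X$ is the symmetric bilinear form
$$E(b,b')=-\tfrac12\,b^{\top}\D\,b'\quad\text{on}\quad H=\Big\{b\in\R^{X}\ \Big|\ \sum_{x}b(x)=0\Big\}.$$
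If a matrix representing $E$ has $p$ positive and $q$ negative eigenvalues, we call $(p,q)$ the
\emph{excess signature} of $X$. The triple $(p,q,n-1-p-q)$ is the \emph{excess inertia} of \cite{G26}.
As $\D$ is negative definite on a subspace of dimension $p$, we have $p\leq n_{-}$.\\

We will use the triangle inequality mostly as a bound on the difference of two columns of $\D$. For
adjacent vertices of a graph, this bound was used in \cite{KHI16}.
\begin{lemma}\label{lem-triangle}
For all $x,y,z,w\in X$, not necessarily distinct, the following hold.
\begin{itemize}
\item[\emph{(1)}] $|r_{z}(x)-r_{z}(y)|=|r_{x}(z)-r_{y}(z)|\leq d(x,y)$.
\item[\emph{(2)}] $E(\e_{x}-\e_{y},\e_{x}-\e_{y})=d(x,y)$ and $|E(\e_{x}-\e_{y},\e_{z}-\e_{w})|\leq d(x,y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (1) is the triangle inequality. Item (2) follows from (1) and
\begin{equation*}
2E(\e_{x}-\e_{y},\e_{z}-\e_{w})=\big(r_{w}(x)-r_{w}(y)\big)-\big(r_{z}(x)-r_{z}(y)\big).\qedhere
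\end{equation*}
\end{proof}

A \emph{weighted $m$-cube} is the set $\{0,1\}^{m}$ with a metric
$d(x,y)=\sum_{i}w_{i}|x_{i}-y_{i}|$, where $w_{1},\ldots,w_{m}>0$. If all weights are $1$, this is the path
metric of the hypercube $Q_{m}$. We also identify the vertices of $Q_{m}$ with the subsets of
$\{1,\ldots,m\}$. A \emph{down-set} is a family of such subsets that is closed under taking subsets.
\begin{lemma}\label{lem-cube}
A weighted $m$-cube has distance rank at most $m+1$. A down-set with at least two members induces a
connected isometric subgraph of $Q_{m}$, and this subgraph has distance rank at most $m+1$.
\end{lemma}
\begin{proof}
Every column of the distance matrix of a weighted $m$-cube is an affine function on $\{0,1\}^{m}$, and
these functions form a space of dimension $m+1$. Two members $A,A'$ of a down-set are joined inside it by a
shortest path of $Q_{m}$ through $A\cap A'$. So the distance matrix of the induced subgraph is a
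submatrix of that of $Q_{m}$.
\end{proof}

\begin{lemma}\emph{(\cite{GP71})}\label{lem-tree}
The distance matrix of a tree with at least two vertices is nonsingular.
\end{lemma}

We need two results from convex geometry. A finite set $S\subset\R^{m}$ is \emph{antipodal} if, for any
distinct $s,s'\in S$, there is a linear function that is not constant on $S$ and attains its minimum over
$S$ at $s$ and its maximum over $S$ at $s'$.
\begin{theorem}\emph{(\cite{DG62})}\label{thm-DG}
An antipodal set in $\R^{m}$ has at most $2^{m}$ points. If it has $2^{m}$ points, then it is the vertex
set of an $m$-dimensional parallelotope.
\end{theorem}

The second is the Brunn--Minkowski inequality.
\begin{theorem}\emph{(\cite[Theorem 7.1.1]{S14})}\label{thm-BM}
Let $K,L\subset\R^{m}$ be compact convex sets with nonempty interior, and let $0<\lambda<1$. Then
$$\mathrm{vol}\big((1-\lambda)K+\lambda L\big)^{1/m}\geq(1-\lambda)\,\mathrm{vol}(K)^{1/m}+\lambda\,\mathrm{vol}(L)^{1/m},$$
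with equality if and only if $L$ is a translate of a positive multiple of $K$.
\end{theorem}

\section{Bounds on the distance inertia}\label{sec3}
In this section, we bound the number of points by the positive part of the excess signature alone. We
construct a self-similar set on whose differences the excess form is positive. Such a set projects
injectively into $\R^{p}$, and the usual box-counting argument then applies.
\begin{theorem}\label{inertia-thm}
Let $X$ be a metric space with $n$ points and excess signature $(p,q)$. Then $n\leq3^{p}$. In particular,
$n\leq3^{n_{-}}$ and $n_{+}\leq3^{n_{-}}-n_{-}$.
\end{theorem}
\begin{proof}
By Sylvester's law of inertia, there are linear maps $T:H\to\R^{p}$ and $T':H\to\R^{q}$ such that
$E(b,b)=\|Tb\|^{2}-\|T'b\|^{2}$ for all $b\in H$. Hence
\begin{equation}\label{eq1}
\|Tb\|^{2}\geq E(b,b)\qquad(b\in H).
\end{equation}
Note that $p\geq1$ by Lemma \ref{lem-triangle}(2). Extend $T$ linearly to $\R^{X}$ in any way.

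Fix a real number $t$ with $0<t<\frac13$, and let $\delta$ be the smallest positive distance in $X$. For a
positive integer $\ell$ and a word $\mathbf{x}=(x_{0},\ldots,x_{\ell-1})\in X^{\ell}$, put
$$F(\mathbf{x})=\sum_{i=0}^{\ell-1}t^{i}\e_{x_{i}}.$$
Let $\mathbf{x}$ and $\mathbf{y}$ be distinct words, and write $v_{i}=\e_{x_{i}}-\e_{y_{i}}$ and
$d_{i}=d(x_{i},y_{i})$. Then $b=F(\mathbf{x})-F(\mathbf{y})=\sum_{i}t^{i}v_{i}$ lies in $H$. By
Lemma \ref{lem-triangle}(2), we have $E(v_{i},v_{i})=d_{i}$, and $E(v_{i},v_{j})\geq-d_{i}$ for $j>i$. Therefore
\begin{align*}
E(b,b)&=\sum_{i}t^{2i}\Big(E(v_{i},v_{i})+2\sum_{j>i}t^{j-i}E(v_{i},v_{j})\Big)\\
&\geq\Big(1-\frac{2t}{1-t}\Big)\sum_{i}t^{2i}d_{i}\ \geq\ \frac{1-3t}{1-t}\,\delta\,t^{2\ell},
\end{align*}
where the last step uses that $d_{i}\geq\delta$ for at least one $i$.

Put $\gamma=\sqrt{\delta(1-3t)/(1-t)}$ and $R=\max_{x}\|T\e_{x}\|/(1-t)$. Neither number depends on $\ell$.
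By (\ref{eq1}), the $n^{\ell}$ points $TF(\mathbf{x})$ of $\R^{p}$ have mutual distances at least
$\gamma t^{\ell}$, and they all have norm at most $R$. So the open balls of radius $\gamma t^{\ell}/2$ around
them are disjoint and lie in a ball of radius $R+\gamma/2$. Comparing volumes gives
$$n^{\ell}\leq\Big(\frac{2R+\gamma}{\gamma}\Big)^{p}\,t^{-p\ell}.$$
Taking $\ell$-th roots and letting $\ell\to\infty$, we find $n\leq t^{-p}$. As this holds for every
$t<\frac13$, we obtain $n\leq3^{p}$. The other statements follow from $p\leq n_{-}$ and $n_{+}+n_{-}\leq n$.
\end{proof}

The hypercube $Q_{p}$ has $2^{p}$ vertices and excess signature $(p,0)$, so the base $3$ cannot be replaced
by a number below $2$. The bound on $n_{+}$ must be exponential as well. This follows from a perturbation
of acute sets that is essentially due to Gomi \cite{G26}; we include the short argument.
\begin{proposition}\label{prop-acute}
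For every $p\geq2$, there is a metric space with $n_{-}\leq p+1$ and $n_{+}\geq2^{p-1}-p$.
\end{proposition}
\begin{proof}
Let $n=2^{p-1}+1$. By Gerencs\'er \& Harangi \cite{GH19}, there are points $u_{1},\ldots,u_{n}\in\R^{p}$,
any three of which form an acute triangle. So the numbers $\|u_{i}-u_{j}\|^{2}$ satisfy the triangle
inequality strictly on distinct triples. For small $\varepsilon>0$, it follows that
$d(i,j)=\|u_{i}-u_{j}\|^{2}-\varepsilon$ $(i\neq j)$ defines a metric. If $\sum_{i}b(i)=0$ and
$\sum_{i}b(i)u_{i}=0$, then $b^{\top}\D b=\varepsilon\|b\|^{2}$. Thus $\D$ is positive definite on a subspace
of dimension at least $n-p-1$, which gives both inequalities.
\end{proof}

Following \cite{G26}, let $g(p,q)$ be the largest number of points of a metric space with excess signature
$(p,q)$, and put $g(p,q)=0$ if there is no such space. Equivalently, $g(p,q)$ is the largest size of a
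non-obtuse set that affinely spans the pseudo-Euclidean space $\R^{p,q}$. Gomi determined $g(p,q)$ for
$p\leq3$, and his construction from acute sets gives $g(p,q)\geq2^{p-1}+1$ for $0\leq q\leq2^{p-1}-p$.
So both statements below are best possible up to the base of the exponential.
\begin{corollary}
Let $p\geq1$. Then $g(p,q)\leq3^{p}$ for all $q$, and $g(p,q)=0$ if $q\geq3^{p}-p$.
\end{corollary}
\begin{proof}
A space with excess signature $(p,q)$ has $p+q+1\leq n\leq3^{p}$ points, by Theorem \ref{inertia-thm}.
\end{proof}

\section{Metric Spaces with Given Distance Rank}\label{sec4}
Throughout this section, $X$ is a metric space with $n$ points and distance rank $k$. Every principal
$(2\times2)$-submatrix of $\D$ is nonsingular, so $k\geq2$. Let $W$ be the column space of $\D$, and let
$$B=\mathrm{conv}\{r_{x},-r_{x}\mid x\in X\}.$$
Then $B=-B$, and $B$ is a polytope with nonempty interior in the $k$-dimensional space $W$. The next lemma
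is a symmetric form of the packing of Danzer \& Gr\"unbaum \cite{DG62}.
\begin{lemma}\label{lem-packing}
Every $f\in r_{x}+B$ attains its minimum over $X$ at $x$. The $n$ translates $r_{x}+B$ are contained in $2B$,
and their interiors in $W$ are pairwise disjoint.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-triangle}(1) and convexity, every $h\in B$ satisfies $|h(x)-h(y)|\leq d(x,y)$. So for
$f=r_{x}+h$ we have $f(y)-f(x)=d(x,y)+h(y)-h(x)\geq0$. For $x\neq y$, the linear function
$f\mapsto f(y)-f(x)$ is therefore nonnegative on $r_{x}+B$ and nonpositive on $r_{y}+B$. It is not zero on
$W$, as it is positive at $r_{x}$. Hence the two interiors are disjoint. Finally, $r_{x}+B\subseteq B+B=2B$.
\end{proof}

Comparing volumes in Lemma \ref{lem-packing} gives $n\leq2^{k}$. To save a dimension, we cut the packing
with a hyperplane. Packings whose centers lie on one side of a hyperplane were studied by L\'angi \&
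Nasz\'odi \cite{LN09} in their work on touching homothets. The additional point here is that a diametral
pair of $X$ supplies a linear function whose values at the centers differ by a factor of at most $2$.\\

Scaling $d$ does not change the rank, so we assume that $X$ has diameter $1$. Fix $a,b\in X$ with
$d(a,b)=1$, and define $\phi:W\to\R$ by $\phi(f)=f(a)+f(b)$. Then
\begin{equation}\label{eq2}
\phi(r_{a})=1\qquad\text{and}\qquad1\leq\phi(r_{x})\leq2\quad\text{for all }x\in X.
\end{equation}
Put $B_{t}=\{f\in B\mid\phi(f)=t\}$, and let $v(t)$ be the $(k-1)$-dimensional volume of $B_{t}$. For
$|t|<1$, the hyperplane $\phi=t$ meets the interior of $B$, so $v(t)>0$. As $B$ is convex and $B=-B$,
Theorem \ref{thm-BM} shows that $v^{1/(k-1)}$ is an even concave function on $(-1,1)$. In particular, $v(t)$
is a non-increasing function of $|t|$ on this interval.
\begin{proposition}\label{prop-bound}
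We have $n\leq2^{k-1}$. If equality holds, then $v$ is constant on $[-\frac34,\frac34]$.
\end{proposition}
\begin{proof}
Intersect the sets of Lemma \ref{lem-packing} with the hyperplane $\phi=\frac32$. The section of $2B$ is
$2B_{3/4}$. The section of $r_{x}+B$ is $r_{x}+B_{t_{x}}$, where $t_{x}=\frac32-\phi(r_{x})$, and
$|t_{x}|\leq\frac12$ by (\ref{eq2}). The hyperplane meets the interior of $r_{x}+B$, so the relative interior
of this section lies in the interior of $r_{x}+B$. Hence the $n$ sections have disjoint relative interiors, and
\begin{equation}\label{eq3}
n\,v(\tfrac34)\leq n\,v(\tfrac12)\leq\sum_{x\in X}v(t_{x})\leq2^{k-1}v(\tfrac34).
\end{equation}
As $v(\frac34)>0$, we obtain $n\leq2^{k-1}$.

If $n=2^{k-1}$, then (\ref{eq3}) gives $v(\frac12)=v(\frac34)$. The function $\rho=v^{1/(k-1)}$ satisfies
$\rho(\frac12)\geq\frac13\rho(0)+\frac23\rho(\frac34)$ by concavity, so $\rho(0)\leq\rho(\frac34)$. Since $v$
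is even and non-increasing on $[0,\frac34]$, it is constant on $[-\frac34,\frac34]$.
\end{proof}

We next determine the spaces that attain the bound.
\begin{proposition}\label{prop-equality}
If $n=2^{k-1}$, then $X$ is isometric to a weighted $(k-1)$-cube.
\end{proposition}
\begin{proof}
We first show that the middle part of $B$ is a cylinder. We have
$\frac12B_{-3/4}+\frac12B_{3/4}\subseteq B_{0}$, and the three sections have the same volume by
Prop. \ref{prop-bound}. So equality holds in Theorem \ref{thm-BM}, and $B_{3/4}$ is a translate of
$B_{-3/4}$. Write $B_{3/4}=B_{-3/4}+\frac32c$, where $c\in W$ and $\phi(c)=1$. For $|t|\leq\frac34$, convexity
gives $B_{-3/4}+(t+\frac34)c\subseteq B_{t}$. These two compact convex sets have the same positive volume,
so they are equal. Thus
\begin{equation}\label{eq4}
B_{t}=B_{0}+tc\qquad(|t|\leq\tfrac34).
\end{equation}

Next we show that $c$ is a constant function on $X$. Put $s_{x}=r_{x}-\phi(r_{x})c$, which lies in
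$\ker\phi$. For $\frac54\leq t\leq\frac74$, we have $|t-\phi(r_{x})|\leq\frac34$ by (\ref{eq2}). So, by
(\ref{eq4}), the section of $r_{x}+B$ by the hyperplane $\phi=t$ is $s_{x}+B_{0}+tc$. For $t=\frac32$, this set
is contained in $2B_{3/4}=2B_{0}+\frac32c$. Hence $s_{x}+B_{0}\subseteq2B_{0}$, and comparing support functions
gives $s_{x}\in B_{0}$. It follows that, for all $x,y\in X$,
$$s_{x}+s_{y}+tc\in(r_{x}+B)\cap(r_{y}+B)\qquad(\tfrac54\leq t\leq\tfrac74).$$
By Lemma \ref{lem-packing}, each of these functions takes the same value at $x$ and at $y$. Subtracting two of
them gives $c(x)=c(y)$, as required.

Since $c$ is constant, we have
\begin{equation}\label{eq5}
s_{z}(x)-s_{z}(y)=d(z,x)-d(z,y)\qquad(x,y,z\in X).
\end{equation}
Denote this quantity by $h_{xy}(z)$. By Lemma \ref{lem-triangle}(1), the function $h_{xy}$ attains its minimum
$-d(x,y)$ at $x$ and its maximum $d(x,y)$ at $y$. So the points $s_{z}$ are distinct, and they form an
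antipodal set in $\ker\phi$, a space of dimension $m=k-1$. By Theorem \ref{thm-DG}, they are the vertices of a
parallelotope. We may therefore identify $X$ with $\{0,1\}^{m}$ in such a way that $z\mapsto s_{z}$ is affine.
Then every $h_{xy}$ is an affine function on $\{0,1\}^{m}$, by (\ref{eq5}).

Let $x$ and $y$ differ only in the coordinate $i$, and let $j\neq i$. As $x_{j}=y_{j}$, flipping the coordinate
$j$ changes $h_{xy}$ by the same amount at $x$ and at $y$. This amount is nonnegative because $x$ is a minimum,
and nonpositive because $y$ is a maximum. So $h_{xy}(z)$ depends only on $z_{i}$, that is,
\begin{equation}\label{eq6}
d(z,y)-d(z,x)=\begin{cases}\phantom{-}d(x,y)&\text{if }z_{i}=x_{i},\\-d(x,y)&\text{if }z_{i}=y_{i}.\end{cases}
\end{equation}
Let $x',y'$ be another pair that differs only in the coordinate $i$, with $x'_{i}=x_{i}$. Applying (\ref{eq6})
to each of the two pairs, we find
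$$2d(x,y)=d(x',y)-d(x',x)-d(y',y)+d(y',x)=2d(x',y').$$
So all such pairs have the same distance $w_{i}>0$. Now go from a point $z$ to a point $z'$ by flipping, one at
a time, the coordinates in which they differ. By (\ref{eq6}), flipping the coordinate $i$ increases the distance
from $z$ by $w_{i}$. Hence $d(z,z')=\sum_{i}w_{i}|z_{i}-z'_{i}|$.
\end{proof}

\section{The Main Result}\label{sec5}
We can now solve the extremal problem for the distance rank, both for metric spaces and for graphs.
\begin{theorem}\label{main-thm}
Let $k\geq2$ and $n\geq2$ be integers. Then the following hold.
\begin{itemize}
\item[\emph{(1)}] A metric space with distance rank $k$ has at most $2^{k-1}$ points. The spaces with distance
rank $k$ and exactly $2^{k-1}$ points are the weighted $(k-1)$-cubes.
\item[\emph{(2)}] A connected graph with distance rank $k$ has at most $2^{k-1}$ vertices, with equality if and
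only if it is isomorphic to $Q_{k-1}$.
\item[\emph{(3)}] The smallest distance rank of a connected graph with $n$ vertices, and of a metric space with
$n$ points, is $1+\lceil\log_{2}n\rceil$.
\end{itemize}
\end{theorem}
\begin{proof}
The bound in (1) is Prop. \ref{prop-bound}, and a space attaining it is a weighted cube by
Prop. \ref{prop-equality}. Conversely, a weighted $(k-1)$-cube has distance rank at most $k$ by
Lemma \ref{lem-cube}, and at least $k$ by Prop. \ref{prop-bound}.

For (2), it remains to consider a graph $\Gamma$ whose path metric is a weighted $(k-1)$-cube. If $x$ and $y$
differ in exactly one coordinate, then no third vertex $z$ satisfies $d(x,z)+d(z,y)=d(x,y)$. So $x$ and $y$ are
adjacent in $\Gamma$. Thus all weights are $1$, and $\Gamma$ is isomorphic to $Q_{k-1}$.

For (3), the lower bound follows from (1). Let $m=\lceil\log_{2}n\rceil$, list the subsets of $\{1,\ldots,m\}$
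in order of non-decreasing size, and take the first $n$ of them. They form a down-set, which induces a connected
graph with distance rank at most $m+1$ by Lemma \ref{lem-cube}.
\end{proof}

In particular, $Q_{m}$ is the only connected graph with $2^{m}$ vertices that has $0$ as a distance eigenvalue
with multiplicity at least $2^{m}-m-1$.\\

Recall that $N(k)$ is the number of connected graphs with distance rank $k$, up to isomorphism.
\begin{theorem}\label{count-thm}
For $k\geq4$, we have
$$\binom{k-1}{\lfloor k/2\rfloor}-k^{2}\ \leq\ \log_{2}N(k)\ \leq\ k2^{k}+2k^{2}.$$
In particular, $\log_{2}\log_{2}N(k)=k+O(\log k)$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a connected graph on $\{1,\ldots,n\}$ with distance rank $k$. Then $n\leq2^{k-1}$ by
Theorem \ref{main-thm}. Lemma \ref{lem-tree}, applied to a shortest path, shows that $\Gamma$ has diameter at
most $k-1$. As $\Gamma$ is connected, the column space of $\D$ is spanned by $r_{1}$ and the vectors
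$r_{x}-r_{y}$ with $x\sim y$. So it has a basis consisting of $r_{1}$ and $k-1$ of these differences. Let $C$ be
the $(n\times k)$-matrix with this basis as columns. Then $C=\D S$, where the columns of $S$ are $\e_{1}$ and
the corresponding vectors $\e_{x}-\e_{y}$.

Write $\D=CZ$. Then $C^{\top}=S^{\top}\D=(S^{\top}C)Z$. As $C^{\top}$ has rank $k$, the $(k\times k)$-matrix
$S^{\top}C$ is invertible, and
$$\D=C(S^{\top}C)^{-1}C^{\top}.$$
So $\Gamma$ is determined by $n$, $S$ and $C$. There are at most $(2^{k-1})^{2k}\leq2^{2k^{2}}$ choices for $n$
and $S$ together. Each row of $C$ lies in $\{0,\ldots,k-1\}\times\{0,\pm1\}^{k-1}$, by
Lemma \ref{lem-triangle}(1), and this set has $k3^{k-1}\leq4^{k}$ elements. Hence there are at most
$4^{kn}\leq2^{k2^{k}}$ choices for $C$. This gives the upper bound.

For the lower bound, let $m=k-1$ and $h=\lfloor k/2\rfloor\geq2$. Take all subsets of $\{1,\ldots,m\}$ with
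fewer than $h$ elements, together with an arbitrary family of subsets with $h$ elements. This gives
$2^{\binom{m}{h}}$ down-sets. Each of them induces a connected graph with distance rank at most $k$, by
Lemma \ref{lem-cube}. The rank is exactly $k$ by Lemma \ref{lem-tree}, as $\emptyset,\{1\},\ldots,\{m\}$ form an
isometric star. The down-set can be recovered from the graph once these $m+1$ vertices are marked, since
$i\in A$ holds if and only if $d(A,\{i\})<d(A,\emptyset)$. So each isomorphism class arises from at most
$(2^{m})^{m+1}\leq2^{k^{2}}$ of the down-sets. The last statement follows because the binomial coefficient has
order $2^{k}/\sqrt{k}$.
\end{proof}

\section{Open Problems}\label{sec6}
Our results leave the following questions.
\begin{problem}
Does every metric space with excess signature $(p,q)$ have at most $2^{p}$ points? This holds for $q=0$ by
Danzer \& Gr\"unbaum \cite{DG62}, and for $p\leq3$ by Gomi \cite{G26}.
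\end{problem}

\begin{problem}
Can $n_{+}$ be exponentially large in $n_{-}$ for connected graphs? The construction in
Prop. \ref{prop-acute} gives only general metric spaces.
\end{problem}

\begin{problem}
Find the order of magnitude of $\log N(k)$. By Theorem \ref{count-thm}, it lies between $2^{k}/\sqrt{k}$ and $k2^{k}$.
\end{problem}

\begin{problem}
Is every connected graph with distance rank $k\geq4$ and more than $3\cdot2^{k-3}$ vertices an isometric
subgraph of $Q_{k-1}$? The cartesian product of a triangle and $Q_{k-3}$ shows that this threshold could not
be lowered.
\end{problem}

\begin{thebibliography}{99}

\bibitem{A14} J. Azarija, A short note on a short remark of Graham and Lov\'asz,
\emph{Discrete Math.} 315--316 (2014), 65--68.

\bibitem{DG62} L. Danzer and B. Gr\"unbaum, \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H{o}s
und von V. L. Klee, \emph{Math. Z.} 79 (1962), 95--99.

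\bibitem{DGMP22} E. Dratman, L. N. Grippo, V. Moyano and A. Pastine, On the rank of the distance matrix of
graphs, arXiv:2203.02455 (2022).

\bibitem{D23} W. Dudarov, N. Feinberg, R. Guo, A. Goh, A. Ottolini, A. Stepin, R. Tripathi and J. Zhang,
On the image of graph distance matrices, arXiv:2307.04740 (2023).

\bibitem{GH19} B. Gerencs\'er and V. Harangi, Acute sets of exponentially optimal size,
\emph{Discrete Comput. Geom.} 62 (2019), 775--780.

\bibitem{G26} K. Gomi, Excess inertia of finite metric spaces, arXiv:2610.18132 (2026).

\bibitem{GL78} R. L. Graham and L. Lov\'asz, Distance matrix polynomials of trees,
\emph{Adv. Math.} 29 (1978), 60--88.

\bibitem{GP71} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching,
\emph{Bell System Tech. J.} 50 (1971), 2495--2519.

\bibitem{KHI16} J. H. Koolen, S. Hayat and Q. Iqbal, Hypercubes are determined by their distance spectra,
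\emph{Linear Algebra Appl.} 505 (2016), 97--108.

\bibitem{KL96} A. Kotlov and L. Lov\'asz, The rank and size of graphs,
\emph{J. Graph Theory} 23 (1996), 185--189.

\bibitem{LN09} Zs. L\'angi and M. Nasz\'odi, On the Bezdek--Pach conjecture for centrally symmetric convex
bodies, \emph{Canad. Math. Bull.} 52 (2009), 407--415.

\bibitem{S14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition,
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
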